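# Self-consistent Vlasov–Maxwell disks in external magnetic fields around Kerr black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of stationary disks of collisionless plasma around a Kerr black hole in an asymptotically uniform magnetic field, taking full account of the electromagnetic field of the plasma. The result covers geometrically thick and razor-thin disks, any number of particle species, and distribution functions depending on both the energy and the angular momentum. The subextremal spin, the external field, and the amplitude of the distribution functions are arbitrary, provided that the supports of the latter satisfy explicit linear inequalities. We also show that disks in which both signs of charge coexist become quasi-neutral at high density. In the same limit, constant angular momentum electron–ion disks converge to an explicit profile and expel the external magnetic field, whatever its strength.

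## I. Introduction

Plasma near a weakly accreting supermassive black hole is almost collisionless. Its gravitational field is negligible, but its electromagnetic field usually is not. The natural description is therefore the Vlasov–Maxwell system on a fixed Kerr background.

Doruchowski, Grewenda, Kofroň, and Mach [1] recently constructed stationary Vlasov disks of identical test charges in the Wald magnetosphere [2]. They obtained thick and thin disks of constant energy $E$ or constant angular momentum $L$ in the Kerr spacetime, and thin disks with varying $E$ and $L$ in the Schwarzschild limit. They left two problems open: the coupling to the Maxwell equations, and the construction of quasi-neutral configurations. Dönmez and Mustafa [3] have since evolved fluid counterparts of these disks, and pointed out that the test-charge approximation requires a tenuous environment.

This paper treats both problems without a smallness assumption. Theorem 1 gives compactly supported, self-consistent disks for distribution functions of arbitrary amplitude. Theorem 2 shows that these include quasi-neutral disks with arbitrarily many particles. Theorem 3 determines the high-density limit of constant angular momentum disks. There the plasma cancels the external magnetic field, so these solutions are far from the test-particle regime.

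Stationary Vlasov–Maxwell solutions in flat spacetime are known in bounded domains and infinite cylinders [4–6]. In General Relativity, Thaller [7] constructed rotating charged clouds without a black hole, and Jabiri [8] constructed uncharged Einstein–Vlasov shells close to the Kerr solution. Both proofs are perturbative. Luepker, Yuan, and Chen [9] found kinetic tori in the Kerr spacetime in which two species cancel exactly and the electromagnetic field vanishes. Self-fields of disks have also been treated by asymptotic expansions in nonrelativistic kinetic theory [10], and approximately for charged fluids in the Schwarzschild spacetime [11]. We are not aware of an earlier existence theorem for magnetized, self-consistent kinetic disks around a Kerr black hole.

Several of our tools are borrowed. The momentum-space variables come from [1]. The use of the pressure as a generating function for the charge and current is classical [12], and eliminating the electric potential from an indefinite action follows Benci and Fortunato [13]. The positivity that we use in the ergoregion is a stationary relative of the positive energy of axisymmetric Maxwell fields [14, 15]. Particles are kept away from the horizon by violating the capture inequality of Christodoulou and Ruffini [16]. The point is that this inequality depends on the field only through the horizon potential, which can be held fixed however strong the backreaction becomes.

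Section II reduces the problem to two elliptic equations. Section III proves existence, and Sec. IV deals with quasi-neutral disks. Section V collects the conclusions and limitations. Two technical arguments are placed in appendices.

## II. Stationary Vlasov–Maxwell systems

### A. Kerr spacetime

Let $|a|<M$, and replace the Boyer–Lindquist radius by $\sigma>0$, where $r=M+\sqrt{M^2-a^2}\cosh\sigma$. The metric reads

$$g=-N^2dt^2+\varpi^2(d\varphi-\omega\,dt)^2+\rho^2(d\sigma^2+d\vartheta^2),$$

$$N^2=\frac{\rho^2\Delta}{\mathcal A},\qquad \varpi^2=\frac{\mathcal A\sin^2\vartheta}{\rho^2},\qquad \omega=\frac{2Mar}{\mathcal A},$$

with $\Delta=r^2-2Mr+a^2$, $\rho^2=r^2+a^2\cos^2\vartheta$, and $\mathcal A=(r^2+a^2)^2-a^2\Delta\sin^2\vartheta$. At the horizon $\sigma=0$, or $r=r_+$, one has $\omega=\Omega_H:=a/(2Mr_+)$.

We write $x=(\sigma,\vartheta)\in\Sigma:=(0,\infty)\times(0,\pi)$. Gradients, divergences, and integrals without an indicated measure refer to the flat metric on $\Sigma$. The letter $c$ denotes positive constants, and $X\asymp Y$ means $c^{-1}Y\le X\le cY$. The explicit formulas give

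$$N\asymp\tanh\sigma,\qquad \varpi\asymp e^\sigma\sin\vartheta,\qquad |\nabla\omega|\le cNe^{-3\sigma}.\tag{1}$$

### B. Wald's magnetosphere

We consider potentials

$$A=-U\,dt+\psi\,(d\varphi-\omega\,dt),$$

where $U(x)$ and $\psi(x)$ are even under $\vartheta\mapsto\pi-\vartheta$. The Wald solution with asymptotic field $B_0$ and charge $Q$ is

$$U_W=U_H(1-N^2),\qquad \psi_W=\varpi^2\left(\tfrac12B_0+U_H\,\omega\right),\qquad U_H:=\frac{Q}{2M}-aB_0.\tag{2}$$

In this gauge $U_W$ vanishes at infinity, and $U_H$ is the potential of the horizon. Our canonical energy exceeds that of [1] by $qU_H$. We regard $B_0$ and $U_H$ as given real numbers, and describe the field of the plasma by functions $u$ and $b$:

$$U=U_W+u,\qquad \psi=\psi_W+\varpi^2b.\tag{3}$$

### C. Distribution functions

Consider finitely many species $s$, with masses $m_s>0$ and charges $q_s\ne0$. We treat two geometries at once.

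- For thick disks, $d=2$ and $d\mu=d\sigma\,d\vartheta$.
- For thin disks, $d=1$ and $d\mu=\delta(\vartheta-\pi/2)\,d\sigma\,d\vartheta$.

As in [1], the distribution function of a thin disk contains the factor $\delta(\vartheta-\pi/2)\delta(p_\vartheta)$, and the Vlasov equation is imposed within the equatorial plane. The normal force, averaged over the two faces, vanishes by symmetry.

Let $\mathbf p\in\mathbb R^d$ be the meridional momentum in the Bardeen frame. A future-directed particle with canonical angular momentum $L$ has canonical energy $E=H_s$, where

$$H_s:=N\sqrt{m_s^2+|\mathbf p|^2+y^2}+\omega L+q_sU,\qquad y:=\frac{L-q_s\psi}{\varpi}.\tag{4}$$

Conversely, with $\gamma:=(E-\omega L-q_sU)/N$, one has $|\mathbf p|=\zeta:=(\gamma_+^2-m_s^2-y^2)_+^{1/2}$, where the subscript $+$ denotes the positive part.

Both $E$ and $L$ are conserved in the total field. Hence any distribution depending only on them solves the Vlasov equation, in the weak sense if it is not smooth. We take distributions of the form

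$$f_s(E,L)\,dE\,d\nu_s(L).$$

Here $f_s\ge0$ is a bounded Borel function vanishing for large $E$, and $\nu_s$ is a finite positive measure with compact support. For thin disks we also assume that $f_s$ is nonincreasing in $E$. A point mass $\nu_s$ and a step function $f_s$ give the constant angular momentum models of [1].

Define

$$n_s(x,U,\psi):=\int f_s(H_s,L)\,d^d\mathbf p\,d\nu_s,\qquad n_\pm:=\sum_{\pm q_s>0}|q_s|\,n_s.$$

With $G_s(E,L):=\int_E^\infty f_s(E',L)\,dE'$, define also

$$P(x,U,\psi):=4\pi\rho^d\sum_s\int G_s(H_s,L)\,d^d\mathbf p\,d\nu_s=4\pi\rho^d v_d\sum_s\int f_s\,\zeta^d\,dE\,d\nu_s,\tag{5}$$

where $v_1=2$ and $v_2=\pi$. The two expressions agree by Fubini's theorem.

The number of particles in the coordinate volume $d\mu\,d\varphi$ is $\rho^dn_s\,d\mu\,d\varphi$, and a particle has $d\varphi/dt-\omega=Ny/(\varpi\gamma)$. Differentiating the first expression in (5), we find that the electric current satisfies

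$$4\pi\sqrt{-g}\,j^t=-\partial_UP\,\mu,\qquad 4\pi\sqrt{-g}\,(j^\varphi-\omega j^t)=\partial_\psi P\,\mu,\tag{6}$$

and that

$$\partial_UP=-4\pi\rho^d(n_+-n_-),\qquad |\partial_\psi P|\le4\pi\rho^d\,\frac N\varpi\,(n_++n_-).\tag{7}$$

The meridional current vanishes because $H_s$ is even in $\mathbf p$. We need three more properties of $P$.

- It is convex in $U$. For $d=2$ this holds because $\zeta^2$ is convex in $\gamma$. For $d=1$ it holds because $G_s$ is convex in $E$.
- The functions $n_s$, $\partial_UP$, and $\partial_\psi P$ are locally Hölder continuous with exponent $1/2$. Indeed, they are integrals of the bounded functions $f_s$ against $\gamma\zeta^{d-2}$ or $y\zeta^{d-2}$ over $\{\zeta>0\}$, and these kernels have at worst an inverse square root singularity in $E$.
- For $x$ in a compact subset of $\Sigma$, the quantities $P$, $|\partial_UP|$, and $|\partial_\psi P|$ are at most $c(1+|U|)^{d+1}$, uniformly in $\psi$.

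### D. Field equations

By (6), the Maxwell equations reduce to

$$-\operatorname{div}\Big[\frac\varpi N(\nabla U+\psi\nabla\omega)\Big]=-\partial_UP\,\mu,$$

$$-\operatorname{div}\Big[\frac N\varpi\nabla\psi\Big]-\frac\varpi N\nabla\omega\cdot(\nabla U+\psi\nabla\omega)=\partial_\psi P\,\mu.$$

Set $w_e:=\varpi/N$, $w_m:=N\varpi^3$, and $\tau:=\varpi^3\nabla\omega/N$. Since $(U,\psi)=(0,\varpi^2)$ is a vacuum solution of the form (2),

$$\operatorname{div}\tau=0,\qquad \operatorname{div}\Big[\frac N\varpi\nabla\varpi^2\Big]=-\tau\cdot\nabla\omega.\tag{8}$$

Substituting (3) and using (8), we obtain

$$-\operatorname{div}(w_e\nabla u)-\tau\cdot\nabla b=-\partial_UP\,\mu,\tag{9a}$$

$$-\operatorname{div}(w_m\nabla b)-\tau\cdot\nabla u=\varpi^2\partial_\psi P\,\mu.\tag{9b}$$

The negative zeroth-order term due to frame dragging has disappeared.

Let $\mathcal H_e$ and $\mathcal H_m$ be the completions of the even functions in $C_c^\infty(\Sigma)$ in the norms

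$$\|u\|_e^2:=\int w_e|\nabla u|^2,\qquad \|b\|_m^2:=\int w_m|\nabla b|^2.$$

By (1), $w_e\asymp e^\sigma\coth\sigma\sin\vartheta$, $w_m\asymp e^{3\sigma}\tanh\sigma\sin^3\vartheta$, and $|\tau|\le c\sin^3\vartheta$. We will use the Hardy inequalities

$$\int\frac{w_eu^2}{N^2}\le c\|u\|_e^2,\qquad \int\frac{w_mb^2}{\sin^2\vartheta}\le c\|b\|_m^2.\tag{10}$$

The first follows from $\int_0^1\sigma^{-3}u^2\le\int_0^1\sigma^{-1}u_\sigma^2$ and $\int_1^\infty e^\sigma u^2\le4\int_1^\infty e^\sigma u_\sigma^2$. For the second, the weight $w=e^{3\sigma}\tanh\sigma$ obeys $w'\ge3w$, so integration by parts gives $\int wb^2d\sigma\le c\int wb_\sigma^2d\sigma$. One then applies $\int b^2\sin\vartheta\,d\vartheta\le c\int(b^2+b_\vartheta^2)\sin^3\vartheta\,d\vartheta$.

It follows from (8) and (10) that

$$T(b,u):=\int b\,\tau\cdot\nabla u=-\int u\,\tau\cdot\nabla b$$

is a bounded bilinear form. Equations (9) are the Euler–Lagrange equations of

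$$S(u,b):=\tfrac12\|b\|_m^2-\tfrac12\|u\|_e^2-T(b,u)-\int P(x,U,\psi)\,d\mu.\tag{11}$$

## III. Self-consistent disks

### A. Conditions on the distribution function

We use the following conditions. Each is to hold on the support of every $f_s\,dE\,d\nu_s$, with some $\delta>0$:

$$E-\Omega_HL-q_sU_H\le-\delta,\tag{C1}$$

$$E\le m_s-\delta,\tag{C2}$$

$$|L|\ge\delta.\tag{C3}$$

They will keep the gas away from the horizon, infinity, and the axis, respectively.

**Theorem 1.** *Let $|a|<M$, and let $B_0$ and $U_H$ be arbitrary. For thick disks assume (C1)–(C3). For thin disks assume (C1), and also (C2) if $B_0=0$. Then Eqs. (9) have a solution $(u,b)\in\mathcal H_e\times\mathcal H_m$ with the following properties.*

1. *The gas occupies a compact subset of $\Sigma$, and its momenta are bounded.*
2. *The electromagnetic field is smooth on the axis and up to the future horizon, whose potential is $U_H$. At infinity it differs from the Wald field by $O(r^{-3/2})$.*
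3. *For thick disks, $u,b\in C^2(\Sigma)$. For thin disks they are continuous, and $C^1$ up to the equatorial plane from either side. If the $f_s$ are smooth and the $\nu_s$ have smooth densities, then $C^2$ and $C^1$ can be replaced by $C^\infty$.*
4. *The disk is nonempty whenever the test-particle disk with the same distribution functions is nonempty.*

The hypotheses are unchanged when the $f_s$ are multiplied by arbitrary positive constants. For example, the thick disk in Fig. 1 of [1] has $a=0.8M$, $Q=0$, $qB_0M/(2m)=0.01$, $L=4mM$, and energy cutoff $\sqrt{0.95}\,m$ in the gauge of that paper. Since $\Omega_HL=m$ and $qU_H<0$, it satisfies (C1)–(C3). It therefore has a self-consistent counterpart at every amplitude.

Apart from the borderline case, (C1) is necessary for distributions depending only on $E$ and $L$. In any regular field, $\min_{\mathbf p}H_s\to\Omega_HL+q_sU_H$ at the equator of the horizon, so particles of higher energy are present arbitrarily close to it. For thin disks with $B_0\ne0$, this is the only one of the three conditions required.

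The proof occupies the next three subsections.

### B. Min–max construction

Let $\epsilon_s:=\operatorname{sgn}q_s$. We have $H_s\ge Nm_s+\omega L+q_sU$, and $E$ is bounded above on the supports. Together with (C1), this gives constants $k_0,k_1,\sigma_1>0$ such that, for every $\psi$, species $s$ is absent at $x$ if

$$\epsilon_su\ge k_0,\qquad\text{or if}\qquad \sigma<\sigma_1\ \text{ and }\ \epsilon_su\ge-k_1.\tag{12}$$

Under (C2), the second alternative also applies for $\sigma>\sigma_2$, with $\sigma_2$ large. In that case we write $Z:=\{\sigma_1\le\sigma\le\sigma_2\}$.

We first show that

$$\int P(x,U_W,\psi)\,d\mu\le\tfrac14\|b\|_m^2+c.\tag{13}$$

Under (C2), the integrand is bounded uniformly in $\psi$ and vanishes outside $Z$, so (13) is immediate.

Otherwise the disk is thin and $B_0\ne0$. At large $\sigma$, any particle present at $U=U_W$ has $\gamma\le c$, hence $|L-q_s\psi|\le c\varpi$. This forces $|b|\ge|B_0|/4$. Since also $P\le ce^\sigma$, the region $\sigma>\bar\sigma$ contributes at most

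$$c\int_{\bar\sigma}^\infty e^\sigma b(\sigma,\pi/2)^2\,d\sigma\le ce^{-2\bar\sigma}\|b\|_m^2,$$

by (10) and the trace inequality. Choosing $\bar\sigma$ large proves (13).

Now exhaust $\Sigma$ by compact symmetric rectangles $\Sigma_j$. Let $S_j$ be the functional (11) with its last integral restricted to $\Sigma_j$. Both Hilbert spaces embed compactly in $L^p(\Sigma_j,\mu)$ for all $p<\infty$. Thus the restricted integral is $C^1$, sequentially weakly continuous, and Lipschitz on bounded sets.

Since $P$ is convex in $U$, the functional $S_j(\cdot,b)$ has a unique maximizer $u[b]$, and

$$I_j(b):=S_j(u[b],b)\ge S_j(u',b)+\tfrac12\|u[b]-u'\|_e^2\qquad\text{for all }u'\in\mathcal H_e.\tag{14}$$

Taking $u'=0$ and using (13) and $P\ge0$, we get

$$I_j(b)\ge\tfrac14\|b\|_m^2-c,\qquad \|u[b]\|_e\le c(1+\|b\|_m),\qquad I_j(0)\le0,\tag{15}$$

with constants independent of $j$. As a supremum of weakly lower semicontinuous functionals, $I_j$ is weakly lower semicontinuous. It therefore has a minimizer $b_j$. Put $u_j:=u[b_j]$.

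To see that $(u_j,b_j)$ is a critical point, add (14) for the pairs $(b,u[b'])$ and $(b',u[b])$. This gives $\|u[b]-u[b']\|_e^2\le c\|b-b'\|_m$ on bounded sets, so $u[b]$ is continuous. For $b'=b_j+\lambda\phi$,

$$0\le I_j(b')-I_j(b_j)\le S_j(u[b'],b')-S_j(u[b'],b_j).$$

Dividing by $|\lambda|$ and letting $\lambda\to0^\pm$ yields $\partial_bS_j(u_j,b_j)\phi=0$. The derivative with respect to $u$ vanishes by the definition of $u_j$.

By (15), the sequence $(u_j,b_j)$ is bounded. A subsequence converges weakly, strongly in $L^p_{\rm loc}(\mu)$, and $\mu$-almost everywhere. The continuity and growth properties of $P$ allow us to pass to the limit. We obtain a weak solution $(u,b)$ of (9) in $\Sigma$.

The source terms and the terms containing $\tau$ belong to $W^{-1,p}_{\rm loc}$ for every $p<\infty$. Hence $u,b\in W^{1,p}_{\rm loc}$, and both functions are locally Hölder continuous.

### C. Compactness of the support

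We use the local maximum estimate [17, Theorem 8.17] in the following form. Let $B$ be a ball with center $x_0$ and radius $R\le1$ in dimension $n=2$ or $3$. If $w\asymp w_0$ on $B$, with $w_0$ constant, and $-\operatorname{div}(w\nabla z)\le F+\operatorname{div}\mathbf X$, then

$$z(x_0)\le cR^{-n/2}\|z\|_{L^2(B)}+\frac c{w_0}\Big(R^{2-n/2}\|F\|_{L^2(B)}+R\|\mathbf X\|_{L^\infty(B)}\Big).\tag{16}$$

*Electric potential.* Let $z:=(\pm u-k_0)_+$. By (7) and (12), $\pm\partial_UP\ge0$ wherever $z>0$. Kato's inequality applied to (9a) gives

$$-\operatorname{div}(w_e\nabla z)\le|\tau\cdot\nabla b|.$$

Regard $z$ as an axisymmetric function on the cylinder $(0,\infty)\times S^2$. The inequality then has weight $w=w_e/\sin\vartheta$ and source $F=c\sin^2\vartheta\,|\nabla b|$. It holds across the axis, which has zero $H^1$ capacity.

Apply (16) with $n=3$ and $R=\frac12\tanh\sigma_0$, where $x_0=(\sigma_0,\vartheta_0)$. Here $w_0\asymp e^{\sigma_0}/R$ and $\|F\|_{L^2(B)}\le cR^{-1/2}\|b\|_m$. Thus

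$$z(x_0)\le ce^{-\sigma_0/2}\left[\Big(\int_{|\sigma-\sigma_0|<R}\frac{w_eu^2}{N^2}\Big)^{1/2}+R\|b\|_m\right].\tag{17}$$

By (10), the right-hand side is bounded, and it tends to zero both as $\sigma_0\to0$ and as $\sigma_0\to\infty$. In particular, $u$ is bounded.

For $\sigma<\sigma_1$, the same argument works with $k_0$ replaced by zero. Hence $u\to0$ uniformly at the horizon, and (12) shows that a neighborhood of the horizon is empty. Under (C2), a neighborhood of infinity is empty for the same reason.

Since $U$ is bounded and $N$ is bounded below on the gas, all particles satisfy

$$\gamma\le c,\qquad |L-q_s\psi|\le c\varpi.\tag{18}$$

The $n_s$ are therefore bounded, and $|\partial_\psi P|\le c\rho^d/\varpi$ by (7).

*Thick disks near the axis.* The coordinate $\sigma$ is now confined to a compact interval. Apply (16) with $n=2$ to $\pm b$ in (9b), on a disk of radius $R\asymp\sin\vartheta_0$ at a comparable distance from the axis. We have $w_0\asymp R^3$, and $\|b\|_{L^2(B)}\le cR^{-1/2}$ by (10). Moreover,

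$$\|\varpi^2\partial_\psi P+\tau\cdot\nabla u\|_{L^2(B)}\le cR^2.$$

It follows that $|b(x_0)|\le cR^{-3/2}$, so $\psi=O(\varpi^{1/2})$. Close to the axis, (18) then contradicts (C3), and no particles are present.

*Thin disks with $B_0\ne0$ near infinity.* Apply (16) to $\pm b$ on disks of radius $1/2$ centered on the equator. The surface source in (9b) has density $O(e^{2\sigma_0})$. It is the $\vartheta$-derivative of a step function of the same size, which we take as $\mathbf X$. Since $w_0\asymp e^{3\sigma_0}$, we get $b(x_0)=O(e^{-\sigma_0})$. Thus $\psi/\varpi^2\to B_0/2$ on the equator, and (18) excludes particles at large radii.

This proves property 1.

### D. Regularity and nontriviality

The densities $\partial_UP$ and $\partial_\psi P$ are Hölder continuous along the solution. For thick disks, property 3 follows from interior $L^p$ and Schauder estimates. For thin disks, reflection symmetry turns (9) into a Neumann problem on each side of the plane, with Hölder data, and the corresponding boundary estimates apply. For smooth distributions, the first expression in (5) is smooth, and the estimates can be iterated.

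Property 2 concerns only the vacuum region and is proved in Appendix A.

Finally, suppose that the solution contains no gas. Testing (9a) with $u$ and (9b) with $b$ gives $\|u\|_e^2+T(b,u)=0$ and $\|b\|_m^2-T(b,u)=0$. Hence $u=b=0$, and the test-particle disk is empty too. This proves property 4 and completes the proof of Theorem 1. ∎

### E. Disks held by a centrifugal barrier

Some disks in [1] violate (C1) and are obtained by discarding the particles on the inner side of a potential barrier. Bounded disks of this kind survive a weak backreaction if the barrier is strict.

**Proposition.** *Let $D_s$ be symmetric open sets with compact closure in $\Sigma$. Suppose that, in the Wald field, $\min_{\mathbf p}H_s\ge E+\delta$ on $\partial D_s\cap\operatorname{supp}\mu$ for all $(E,L)$ in the support of species $s$. Then for small $C>0$ there is a solution of the Vlasov–Maxwell system with distributions $Cf_s\mathbf 1_{D_s}$ and properties 1–4. As $C\to0$, its potentials converge locally uniformly to (2).*

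*Proof.* Multiply each term in (5) by $C\mathbf 1_{D_s}$. The left-hand side of (13) is then at most $cC$, so the construction of Sec. III B gives $\|u\|_e^2+\|b\|_m^2\le cC$. The sources are $O(C)$ in every $L^p(\mu)$. Thus $u,b\to0$ in $W^{1,p}_{\rm loc}$, and hence locally uniformly. For small $C$ there are no particles of species $s$ near $\partial D_s$, so the cutoff does not affect the Vlasov equation. Section III D applies without change. ∎

## IV. Quasi-neutral disks

### A. General distribution functions

A large amplitude need not produce many particles, because a charged gas repels itself. We now show that it does when both signs of charge can coexist.

Throughout this section the $f_s$ are nonincreasing in $E$ and satisfy (C1)–(C3), in both geometries. We consider the solutions constructed above for the distributions $Cf_s$, with $C\ge1$. The functions $P$ and $n_\pm$ still refer to $f_s$, and all constants $c$ are independent of $C$. The total positive and negative charges, and the total local imbalance, are

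$$Q_\pm:=2\pi C\int\rho^dn_\pm\,d\mu,\qquad \mathcal D:=2\pi C\int\rho^d|n_+-n_-|\,d\mu.$$

**Theorem 2.** *Suppose that $n_+(x,U,\psi)$ and $n_-(x,U,\psi)$ are both positive for some $x\in\operatorname{supp}\mu$ and some numbers $U,\psi$. Then, for every $B_0$,*

$$Q_\pm\asymp C\qquad\text{and}\qquad \mathcal D/Q_\pm\to0\qquad\text{as }C\to\infty.$$

The hypothesis does not involve $B_0$, and no balance between the distribution functions of the species is imposed.

*Proof.* As a function of $u=U-U_W$, the density $n_+$ is nonincreasing and $n_-$ is nondecreasing. By (12), they agree somewhere in $[-k_0,k_0]$. Let $u^*(x,\psi)$ be the solution of $n_+=n_-$ of smallest modulus, and let $\bar n(x,\psi)$ be the common value. By (7), $u^*$ minimizes $P$. Define

$$\bar P(x,\psi):=\min_UP(x,U,\psi),\qquad P^*(x):=\max_\psi\bar P(x,\psi).$$

The functions $u^*$, $\bar n$, and $\bar P$ are bounded. They vanish unless $x\in Z$ and $|\psi|\le c$, since otherwise no particles are present at $u=0$. They are also continuous, by Appendix B. The hypothesis and the monotonicity of $n_\pm$ show that $\bar P>0$ at some point over $\operatorname{supp}\mu$. Hence $\int P^*d\mu>0$.

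For $b\in\mathcal H_m$, put $\hat u(x):=u^*(x,\psi(x))$. The main estimate, proved in Appendix B, is that $\hat u\in\mathcal H_e$ and

$$\|\hat u\|_e\le v_0\|b\|_m+c\quad\text{with }v_0<1,\qquad |T(b,\hat u)|\le c\|b\|_m.\tag{19}$$

The constant $v_0$ is smaller than one because the particles are slower than light. Consequently, for some $\theta>0$,

$$S_j(\hat u,b)\ge\theta\|b\|_m^2-c-C\int_{\Sigma_j}\bar P(x,\psi)\,d\mu.\tag{20}$$

On the other hand, for any $b'\in\mathcal H_m$ and $\psi':=\psi_W+\varpi^2b'$,

$$I_j(b')\le c\|b'\|_m^2-C\int_{\Sigma_j}\bar P(x,\psi')\,d\mu.\tag{21}$$

Introduce

$$\Gamma(C):=\inf_{b'}\Big\{1+\|b'\|_m^2+C\int\big[P^*-\bar P(x,\psi')\big]d\mu\Big\}.$$

We have $\Gamma(C)=o(C)$. Indeed, a measurable maximizer of $\bar P(x,\cdot)$ is a $\mu$-almost everywhere limit of functions $\psi'$ with $b'\in C_c^\infty(\Sigma)$. By bounded convergence, the last integral can be made arbitrarily small with $b'$ independent of $C$.

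Combining (14), (19), (20), and (21) with $I_j(b_j)\le I_j(b')$ gives

$$\|u_j\|_e^2+\|\hat u_j\|_e^2+\|b_j\|_m^2+C\int_{\Sigma_j}\big[P^*-\bar P(x,\psi_j)\big]d\mu\le c\Gamma.$$

Next, test $\partial_uS_j=0$ with $u_j-\hat u_j$. The product $\partial_UP\,(u_j-\hat u_j)$ is nonnegative, so

$$C\int_{\Sigma_j}\rho^d|n_+-n_-|\,|u_j-\hat u_j|\,d\mu\le c\Gamma.$$

By weak lower semicontinuity and Fatou's lemma, the limiting solution obeys

$$\|u\|_e^2+\|b\|_m^2+C\int\big[P^*-\bar P(x,\psi)\big]d\mu+C\int\rho^d|n_+-n_-|\,|u-\hat u|\,d\mu\le c\Gamma.\tag{22}$$

Let $0<\eta\le k_1$, and consider the set where $|u-\hat u|\le\eta$. Outside $Z$ it contains no particles, by (12). Inside $Z$ we have $|n_+-n_-|\le c\eta^{1/2}$ there, because the Hölder estimate in $U$ is uniform when $1/N$ and $\gamma$ are bounded. On the complementary set we use (22). Thus

$$\frac{\mathcal D}{C}\le c\Big(\eta^{1/2}+\frac{\Gamma}{C\eta}\Big).$$

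For large $C$ we may take $\eta=(\Gamma/C)^{2/3}$, which gives

$$\mathcal D/C\le c\,(\Gamma/C)^{1/3}\longrightarrow0.\tag{23}$$

By monotonicity, $\bar n$ lies between $n_+$ and $n_-$, so

$$\int\rho^d|n_\pm-\bar n(x,\psi)|\,d\mu\le\frac{\mathcal D}{2\pi C}.\tag{24}$$

This proves $Q_\pm\le cC$. For the lower bound, monotonicity of $f_s$ gives $G_s\le(E_{\max}-E)_+f_s$, where $E_{\max}$ bounds the energies on the supports. Hence $\bar P\le c\rho^d\bar n$. By (22), $\int\bar P\,d\mu\to\int P^*d\mu>0$, and (24) gives $Q_\pm\ge C/c$ for large $C$. ∎

### B. Constant angular momentum disks

Let $a\ne0$, and take two species with $q_+>0>q_-$ and arbitrary masses. Choose $\ell$ and $\varepsilon_0<\min(1,\Omega_H\ell)$ such that

$$K:=\Big\{x:\ N\sqrt{1+\ell^2/\varpi^2}+\omega\ell<\varepsilon_0\Big\}$$

has positive $\mu$-measure. This is the region filled by a disk of uncharged particles with specific angular momentum $\ell$, and it has compact closure in $\Sigma$. Such parameters exist for every $a\ne0$. The left-hand side of the defining inequality is $1-M/r+O(r^{-2})$ on the equator, so it suffices to take $\Omega_H\ell\ge1$ and $\varepsilon_0$ close to $1$.

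Let $h(\varepsilon)$ be bounded, nonincreasing, log-concave, and positive exactly for $\varepsilon<\varepsilon_0$. Examples are the step function used in [1] and the truncated exponential of [9], capped at low energies. Set

$$f_s=\frac{h(E/m_s)}{|q_s|\,m_s^d},\qquad \nu_s=\delta_{L_s},\qquad L_s:=m_s\ell+q_s\psi_*,\qquad \psi_*:=-\frac{U_H}{\Omega_H}.\tag{25}$$

Conditions (C1) and (C2) hold. We assume $L_\pm\ne0$, which excludes at most two values of $U_H$.

**Theorem 3.** *For the distributions (25) and any $B_0$, the norms $\|u\|_e$ and $\|b\|_m$ stay bounded as $C\to\infty$, while $Q_\pm\asymp C$ and $\mathcal D/Q_\pm=O(C^{-1/3})$. Moreover,*

$$n_\pm\to n_0:=\int h\Big(N\sqrt{1+|\mathbf p|^2+\ell^2/\varpi^2}+\omega\ell\Big)d^d\mathbf p\quad\text{in }L^1(\rho^d\mu),$$

*and $\psi\to\psi_*$ in $L^2(K,\mu)$.*

The magnetic flux between two axial circles is $2\pi$ times the difference of their values of $\psi$. The last statement therefore says that the flux is expelled from the disk. For thick disks, the magnetic field tends to zero weakly in $L^2(K)$. The mechanism is that of London's theory of superconductivity: all carriers of one species have the same canonical angular momentum.

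*Proof.* Fix $x$, and set

$$e_s:=\frac{q_s}{m_s}(U+\omega\psi_*),\qquad z_s:=\frac{q_s}{m_s}(\psi-\psi_*),\qquad m_\perp(z):=\sqrt{1+(\ell-z)^2/\varpi^2}.$$

By (5), species $s$ contributes to $P$ a positive multiple of $\Phi(e_s,m_\perp(z_s))$, where

$$\Phi(e,m):=\int h(\varepsilon)\Big[N^{-2}(\varepsilon-\omega\ell-e)_+^2-m^2\Big]_+^{d/2}d\varepsilon.$$

For $m>0$, the bracket is a product of two positive affine functions on its convex positivity set. The integrand is therefore log-concave in $(\varepsilon,e,m)$. Marginals of log-concave functions are log-concave by Prékopa's theorem [18], so $\Phi$ is log-concave.

At $e_s=z_s=0$ we have $n_+=n_-=n_0$. This point therefore realizes $\bar P(x,\psi_*)$, and $\bar n(x,\psi_*)=n_0$.

Let $x\in K$ and $\psi\ne\psi_*$. At $(0,m_\perp(0))$ one has $\Phi>0$, $\Phi_e<0$, and $\Phi_m<0$. A single choice of $U$ makes $e_s=-(\Phi_m/\Phi_e)\,m_\perp'(0)\,z_s$ for both species. Log-concavity of $\Phi$ and strict convexity of $m_\perp$ then give

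$$\log\frac{\Phi(e_s,m_\perp(z_s))}{\Phi(0,m_\perp(0))}\le\frac{\Phi_m}{\Phi}\big[m_\perp(z_s)-m_\perp(0)-m_\perp'(0)z_s\big]<0.$$

Thus $\psi_*$ is the unique maximizer of $\bar P(x,\cdot)$.

For $x\notin K$, choose $U$ so that $e_s=-Nm_\perp'(0)z_s$. Then

$$Nm_\perp(z_s)+\omega\ell+e_s\ge Nm_\perp(0)+\omega\ell\ge\varepsilon_0.$$

Both species are absent, so $\bar P=\bar n=0$ for every $\psi$.

A function $b'\in C_c^\infty(\Sigma)$ with $\psi'=\psi_*$ on $K$ now shows that $\Gamma(C)$ is bounded. Theorem 2 and Eqs. (22) and (23) give the first assertions.

By (22), $\int_K[\bar P(x,\psi_*)-\bar P(x,\psi)]\,d\mu\to0$. For $x\in K$, the function $\bar P(x,\cdot)$ is continuous and compactly supported, with a unique maximizer. Hence $\psi\to\psi_*$ in measure on $K$. The bound on $\|b\|_m$ gives a bound in $L^4(K,\mu)$, and therefore convergence in $L^2(K,\mu)$. Finally, $\bar n(x,\psi)\to n_0$ in $L^1$ by bounded convergence, and (24) completes the proof. ∎

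## V. Conclusions

Under explicit conditions on the energies and angular momenta of the particles, stationary Vlasov disks around a magnetized Kerr black hole can be coupled to the Maxwell equations at any amplitude. No classification of the extrema of the effective potential is needed. For every nonzero subextremal spin, every external field strength, and every mass ratio, there are quasi-neutral electron–ion disks, thick and thin, with arbitrarily many particles.

The results have several limitations. The solutions are not explicit, the metric is fixed, and exactly monoenergetic distributions are not included. We prescribe the potential of the horizon, so the charge of the black hole is determined by the solution. Disks that violate (C1) are obtained only at small amplitude. This applies in particular to all disks with coexisting opposite charges at $a=0$. Uniqueness and dynamical stability remain open.

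## Appendix A: Behavior at the horizon, the axis, and infinity

Outside the gas, the one-form

$$\mathsf a:=-u\,dt+b\,\varpi^2(d\varphi-\omega\,dt)$$

solves the vacuum Maxwell equations. It is divergence-free by symmetry. Since the Kerr metric is Ricci-flat, $\nabla^\nu\nabla_\nu\mathsf a=0$, where in this appendix $\nabla$ is the covariant derivative.

We pass to the complex section used by Gibbons and Hawking [19]. Set $\varphi'=\varphi-\Omega_Ht$ and $t=i\alpha/\kappa$, where $\kappa=\sqrt{M^2-a^2}/(2Mr_+)$, and take $\alpha$ to be $2\pi$-periodic. Nothing depends on $t$, so the equation for $\mathsf a$ is unaffected.

Both $N^2/(\kappa\rho\sigma)^2-1$ and $\omega-\Omega_H$ are $\sigma^2$ times smooth functions of $(\sigma^2,\cos\vartheta)$. The metric therefore extends to a smooth complex metric on $\mathbb R^2\times S^2$, with polar coordinates $(\sigma,\alpha)$ on $\mathbb R^2$. It is real and positive definite at $\sigma=0$ and on the axis. Near these sets, the equation for $\mathsf a$ is a strongly elliptic system with smooth coefficients.

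For bounded $\sigma$, the volume element is comparable to $\sigma\sin\vartheta$. In any smooth Riemannian norm,

$$|\mathsf a|^2+|\nabla\mathsf a|^2\le c\Big(\frac{|du|^2}{\sigma^2}+\frac{u^2}{\sigma^4}+\sin^2\vartheta\,|db|^2+b^2\Big).$$

By (10) and density, $\mathsf a\in H^1_{\rm loc}$. The axis and the set $\sigma=0$ have codimension two, hence zero $H^1$ capacity. The equation thus holds weakly across them, and $\mathsf a$ is smooth there.

Contract $\mathsf a$ with the generators of the two rotations. By Whitney's theorem that smooth even functions are smooth functions of the square [20], the functions $b$ and $u/(r-r_+)$ are smooth in $(r,\cos\vartheta)$.

In the Lorentzian spacetime, $\varpi^2(d\varphi-\omega\,dt)$ is the axial Killing form. Both this form and $(r-r_+)\,dt$ are smooth in ingoing Kerr coordinates. Hence $\mathsf a$ is smooth on the axis and up to the future horizon, where $U=U_H$.

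At large $r$, the stationary equation for the Cartesian components of $\mathsf a$ is uniformly elliptic. Its coefficients are uniformly smooth after rescaling dyadic shells to unit size. By (10), $\int r^{-2}|\mathsf a|^2d^3x$ is finite over this region. Interior estimates give $\mathsf a=O(r^{-1/2})$ and $d\mathsf a=O(r^{-3/2})$.

## Appendix B: Energy of the neutralizing potential

We prove (19). For $x$ near $Z$ and $|u|\le k_0+1$, all momenta with $H_s\le E_{\max}+1$ have bounded $\gamma$. They therefore satisfy $|y|/\gamma\le v$ for a fixed $v<1$. Regarding $H_s$ as a function of $(x,u,\psi)$, we have for these momenta

$$\partial_uH_s=q_s,\qquad |\partial_\psi H_s|\le|q_s|\frac{vN}{\varpi},\qquad |\nabla_xH_s|\le|q_s|\frac c\varpi.$$

Move $(x,\psi)$ along a short path, and increase $u$ at the rate $(vN|\dot\psi|+c|\dot x|)/\varpi$. Then $H_s/q_s$ does not decrease. Since $f_s$ is nonincreasing in $E$, the difference $n_+-n_-$ does not increase. Decreasing $u$ at the same rate has the opposite effect.

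Let $\lambda$ be the integral of this rate. By the intermediate value theorem, every zero of $n_+-n_-$ with $|u|\le k_0$ at one end of the path lies within $\lambda$ of a zero at the other end. The zero sets are intervals, so their points nearest to the origin also differ by at most $\lambda$. Thus $u^*$ is locally Lipschitz.

For $b\in C_c^\infty(\Sigma)$, it follows that almost everywhere

$$|\nabla\hat u|\le\frac{vN|\nabla\psi|+c}{\varpi}\,\mathbf 1_Y,\qquad Y:=\{\hat u\ne0\}\subset Z.\tag{B1}$$

At a point of $Y$, some particle is present at $u=0$, so $|L-q_s\psi|\le c\varpi$. Using (C3), and writing $\chi:=\varpi^2b$, we obtain

$$|\chi|<\chi_0,\qquad 1\le c(|\chi|+\varpi)\qquad\text{on }Y,$$

with $\chi_0$ independent of $b$. In particular, $\hat u$ has compact support in $\Sigma$. By (10),

$$\int_Y\frac1\varpi\le c\int_Z(1+\varpi|b|)\le c(1+\|b\|_m).\tag{B2}$$

Next, let $V:=\varpi|\nabla\omega|^2/N$. Integration by parts using (8) gives, for every compactly supported Lipschitz function $\chi$,

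$$\int\Big(\frac N\varpi|\nabla\chi|^2-V\chi^2\Big)=\|\chi/\varpi^2\|_m^2\ge0.$$

Apply this to $\chi=\varpi^2b$ and to $(|\chi|-\chi_0)_+$, and subtract. Using (1) and (10), we find

$$\int_Y\frac N\varpi|\nabla\chi|^2\le\|b\|_m^2+2\chi_0\int V|\chi|\le\|b\|_m^2+c\|b\|_m.\tag{B3}$$

The integral $\int_Z(N/\varpi)|\nabla\psi_W|^2$ is finite. Equations (B1)–(B3) therefore give

$$\|\hat u\|_e\le v\|b\|_m+c(1+\|b\|_m)^{1/2}.$$

This implies the first inequality in (19) for any $v_0\in(v,1)$. Since $|\hat u|\le k_0$ and $\hat u$ is supported in $Z$, we also have

$$|T(b,\hat u)|\le k_0\int_Z|\tau||\nabla b|\le c\|b\|_m.$$

For general $b\in\mathcal H_m$, approximate $b$ by test functions in norm, and almost everywhere with respect to both $\mu$ and Lebesgue measure. The corresponding functions $\hat u$ converge almost everywhere and are bounded in $\mathcal H_e$. They therefore converge weakly, and both inequalities pass to the limit.
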